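# Small complete models for traced monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-dimensional vector spaces refute every false equation between traced string diagrams, but in the known proofs the dimension grows with the diagram. We study how large it has to be. We give an equation which holds in dimension 3 and fails in dimension 4, answering a question of Selinger. We then prove that, for diagrams without closed components, the dimension needed is bounded in terms of the genus alone. In particular, a single finite-dimensional interpretation separates all such diagrams of the planar traced calculus. Closed components cost at most a polylogarithmic factor. Finally, we show that in **Prof** one category with two objects and four morphisms is complete for all traced diagrams.

## 1 Introduction

A string diagram describes a compound process by listing its parts and saying how they are wired together. In a traced monoidal category [8] the wiring may contain feedback. Such diagrams are useful because they are *sound*: deforming one does not change the morphism it denotes. Hu and Vicary [7] rely on this at two levels. They draw the trace of a non-symmetric monoidal category as a planar loop, and they encode that trace in turn by a loop in **Prof**, the compact closed bicategory of profunctors.

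Soundness lets us prove equations. To refute one, we look for a model in which its two sides differ, and a class of models which can refute every false equation is called *complete*. Hasegawa, Hofmann and Plotkin [6] proved that finite-dimensional vector spaces are complete for traced symmetric monoidal categories. Selinger [15] extended this to Hilbert spaces and dagger compact closed categories, using a model with one basis vector for each wire, and asked whether the dimension could be fixed in advance. Dimension 2 is excluded by Paré's identity
$$\operatorname{tr}(XXYYXY)=\operatorname{tr}(XXYXYY).$$
Dimension 3 was left open.

In this article we prove three results on the size of complete models.

1. Dimension 3 is not complete. The counterexample has seven boxes on each side (Theorem 2).
2. A diagram of genus $g$ with no closed components is separated from every other diagram in dimension $(96(4g+1))^4$, however many boxes and traces it contains. For an arbitrary diagram with $n\geq 2$ boxes, dimension $O((g+1)^4\log^4 n)$ suffices (Theorem 3).
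3. In **Prof**, the single category $\bullet\rightrightarrows\bullet$ is complete for all diagrams (Theorem 4).

The genus is at most the number of crossings in any drawing, so it is zero throughout the planar calculus of [7]. We do not settle whether some fixed dimension $d\geq4$ is complete for all diagrams.

### 1.1 Related work

The closest results are the completeness theorems of [6, 15], and Kissinger's analogue for hypergraph categories [10]. None of them bounds the dimension independently of the size of the diagram. For closed diagrams whose boxes have one input and one output, Selinger's question concerns words with equal traces, a subject studied for free groups by Lawton, Louder and McReynolds [11]. Our counterexample is not of that form. We do not address the conjecture on traced $*$-autonomous categories made in [7].

The proof of Theorem 3 borrows several combinatorial ideas. Encoding a map by a walk around a spanning tree is classical [2, 17], and the cubic graph we use is that of Lins [12]. Selecting one tree by forbidding a local pattern is modelled on Kauffman's clock theorem [9]. Euler's formula is used to certify embeddings locally in [5]. We test connectivity by counting modulo 2, as in Cut&Count [3], and the halving argument of Lemma 6 is familiar from identity testing [1].

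### 1.2 Outline

Section 2 fixes our conventions, and shows that a small dimension already detects components and genus. Section 3 gives the counterexample in dimension 3. Section 4 contains our main construction, an interpretation whose value modulo 2 records a depth-first search of the diagram. Section 5 treats **Prof**.

## 2 String diagrams and their interpretations

### 2.1 Diagrams

We work with one generating object $A$. In the absence of free loops this loses nothing, since the types of the wires can be read from the boxes and the boundary.

**Definition 1.** A *signature* is a countable set of generators, each of some type $A^{\otimes p}\to A^{\otimes q}$. A *diagram* $M\colon A^{\otimes p}\to A^{\otimes q}$ consists of:

- finitely many *boxes* labelled by generators, whose numbered inputs and outputs are their *ports*;
- a bijection from the inputs of $M$ and the outputs of the boxes to the outputs of $M$ and the inputs of the boxes, whose pairs are the *wires*;
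- a finite number of *free loops*.

We write $M\cong N$ if the two diagrams have equally many free loops, and some bijection of boxes preserves labels and wiring, including port numbers and the boundary.

Isomorphism classes of diagrams are the morphisms of the free traced symmetric monoidal category on the signature [6, 14].

**Definition 2.** A diagram is *closed* if it has no inputs or outputs. Its *components* are its connected components other than free loops. It is *connected* if it has one component and no free loops.

The *closure* $\overline M$ of a diagram $M$ is obtained by attaching its whole boundary to one further box, labelled by a new generator $\infty$. We call $M$ *boundary-connected* if $\overline M$ is connected.

For diagrams of the same type, $M\cong N$ exactly when $\overline M\cong\overline N$. Since ports are numbered, an automorphism which fixes a box also fixes its neighbours. Hence the automorphism group of a connected closed diagram acts freely on its boxes.

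### 2.2 Linear interpretations

**Definition 3.** An *interpretation of dimension $d$* over a commutative ring assigns a $d^q\times d^p$ matrix to each generator $A^{\otimes p}\to A^{\otimes q}$. The *value* of a diagram is obtained by contracting these tensors along the wires, with a factor $d$ for each free loop. We write $M\equiv_d N$ if $M$ and $N$ have the same type, and have the same value in every complex interpretation of dimension $d$.

The entries of a value are integer polynomials in the entries of the tensors. So $M\equiv_dN$ implies equality over every commutative ring. Conversely, it follows from equality in one *generic* interpretation, meaning one with algebraically independent entries.

Clearly $M\equiv_dN$ implies $\overline M\equiv_d\overline N$. For closed diagrams without free loops, we can pad tensors with zeros, so $\equiv_d$ implies $\equiv_{d'}$ for $d'\le d$.

**Theorem 1** ([6]; see also [15]). *If $M\equiv_dN$ for all $d$, then $M\cong N$.*

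**Lemma 1.** *Let $M\equiv_dN$ be closed diagrams, with $d\geq2$. Then they have equally many free loops, and there is a bijection $C\mapsto C'$ between their components with $C\equiv_{d-1}C'$.*

*Proof.* Choose a generic interpretation $T$ of dimension $d-1$ with positive real entries. Interpret each generator $f$ by the direct sum $1\oplus zT_f$, where $z$ is a variable. For a generator without ports this means $1+zT_f$. A closed diagram with $\ell$ free loops then has value
$$d^{\ell}\prod_C(1+p_Cz^{n_C}),$$
where the component $C$ has $n_C$ boxes and has value $p_C>0$ under $T$. Setting $z=0$ determines $\ell$.

Let $n$ be the largest $n_C$ occurring in either diagram. The polynomial has a root of argument $\pi/n$. Such a root comes only from factors with $n_C=n$, and its modulus determines $p_C$. So the two products have a factor in common. Cancel it and continue by induction. As $T$ is generic, the matched components satisfy $C\equiv_{d-1}C'$. ∎

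### 2.3 Genus

Drawing a generator in the plane puts its ports in a cyclic order. We order the ports of $\infty$ by regarding it as the exterior, in the sphere, of the rectangle containing the diagram. Any other fixed cyclic orders would serve equally well below.

**Definition 4.** Let $C$ be a connected closed diagram with at least one wire. Replace each box with $k$ ports by an oriented $2k$-gon, whose alternate sides are the ports in their cyclic order. Replace each wire by a rectangular *band*, whose short sides are glued to its two ports, respecting orientation. Fill each boundary circle with a disc, called a *region*.

The *genus* of $C$ is the genus of the resulting closed surface. The *graph* of $C$ consists of the sides of the polygons and the long sides of the bands. A single box without ports is assigned genus 0.

A drawing of $M$ with $c$ crossings gives a drawing of $\overline M$ without crossings on a sphere with $c$ handles. Every component of $\overline M$ therefore has genus at most $c$.

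**Lemma 2.** *Let $C\equiv_dC'$ be connected closed diagrams, with $d\geq4$. Then each generator occurs equally often in both, and they have the same genus.*

*Proof.* One-dimensional interpretations determine the number of occurrences of each generator, and so the number of wires. Now use four indices to put one bit on each long side of every band. Let each box require equal bits on any two long sides joined by a non-port side of its polygon. The value is $2^R$, where $R$ is the number of regions. Euler's formula gives the genus. ∎

## 3 Three dimensions are not complete

The alternating group $A_4$ is the product of the Klein four-group and a cyclic group of order 3. We realise these two factors as symmetries of two diagrams, and join the diagrams together.

**Definition 5.** Take generators $f\colon A^{\otimes2}\to A^{\otimes3}$ and $t\colon A^{\otimes2}\to A$. Write outputs as upper indices and inputs as lower indices, and let $\oplus$ denote bitwise addition on $\{0,1,2,3\}$. Put
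$$P^{x_0x_1x_2x_3}=\sum_{a,b}\ \prod_{i=0}^{3}f^{\,x_i\,a_i\,b_i}_{\,a_{i\oplus1}\,b_{i\oplus2}},\qquad Q_{xyz}=\sum_{c}t^{c_1}_{x\,c_2}\,t^{c_2}_{y\,c_3}\,t^{c_3}_{z\,c_1},$$
$$M_+^{w}=\sum_{x,y,z}P^{wxyz}Q_{xyz},\qquad M_-^{w}=\sum_{x,y,z}P^{wxyz}Q_{xzy}.$$
Every summed index occurs once above and once below. These formulas therefore describe diagrams $M_+,M_-\colon I\to A$, each with seven boxes.

**Theorem 2.** *The equation $M_+=M_-$ holds in dimension 3 and fails in dimension 4. Hence three-dimensional spaces are not complete for traced symmetric monoidal, compact closed, or dagger compact closed categories.*

*Proof.* Translating $i$ in the definition of $P$ gives
$$P^{wxyz}=P^{xwzy}=P^{yzwx}=P^{zyxw}.\tag{1}$$
We also have $Q_{xyz}=\operatorname{tr}(t_xt_yt_z)$, where $t_x$ is the matrix $(t^c_{xc'})$. So $Q$ is cyclically symmetric, and $\Delta_{xyz}=Q_{xyz}-Q_{xzy}$ is alternating. With indices in $\{1,2,3\}$, it follows that
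$$M_+^1-M_-^1=\Delta_{123}\big[(P^{1123}-P^{1132})+(P^{1231}-P^{1321})+(P^{1312}-P^{1213})\big].$$
Each of the three differences vanishes by (1). The other two coordinates vanish in the same way, after renaming indices.

In dimension 4, take indices in $\{0,1,2,3\}$. Let $f^{xab}_{a'b'}$ be 1 if $a=b=x$, $a'=x\oplus1$ and $b'=x\oplus2$, and let it be 0 otherwise. Then $P^{0xyz}$ is 1 for $(x,y,z)=(1,2,3)$ and 0 otherwise. Take $t_0=0$, and let $t_1,t_2,t_3$ be the matrix units $e_{12},e_{23},e_{31}$. We obtain $M_+^0=1$ and $M_-^0=0$.

Finite-dimensional Hilbert spaces form a dagger compact closed category, so the equation follows from none of the three sets of axioms. ∎

*Remark 1.* The feedback can be eliminated. Turn all the ports of $f$ and $t$ into outputs, and replace each internal wire by a copy of a new generator $A\otimes A\to I$. Absorbing this bilinear form into the former inputs recovers the original equation. So dimension 3 is incomplete even for symmetric monoidal categories.

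If wires can be copied, every alternating group becomes available. The following observation may well be folklore.

**Proposition 1.** *No fixed dimension is complete for symmetric monoidal categories in which $A$ carries a cocommutative comonoid, or for hypergraph categories.*

*Proof.* Given $d\geq1$, put $k=d+1$ and take a generator $\rho\colon A^{\otimes k}\to I$. Define $E\colon A^{\otimes k}\to I$ by making $k!/2$ copies of each input, and feeding each even permutation of the inputs to its own copy of $\rho$. Then $E$ is invariant under even permutations.

In dimension $d$ every $k$-tuple of indices is fixed by a transposition, so $E$ is invariant under all permutations. In dimension $k$ it need not be: copy basis vectors, and let $\rho$ be the indicator function of the even permutations of $(1,\dots,k)$. ∎

## 4 The depth-first interpretation

A tensor network counts labellings which obey local rules. We will choose the rules so that, modulo 2, only the depth-first spanning tree survives. Being depth-first is a global condition on every edge outside the tree. The key point is that it needs to be checked on at most $4g$ of these edges.

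### 4.1 Tours

Let $C$ be a connected closed diagram of genus $g$ with at least one wire, and let $G$ be its graph. This graph is connected and cubic. For a half-edge $h$, write $v(h)$ for its vertex, $\alpha h$ for the other half of its edge, and $\sigma h$ for the next half-edge anticlockwise around $v(h)$.

We identify the faces of $G$ with the cycles of $\sigma\alpha$, as usual [13]. The three corners at a vertex lie in a polygon, a band and a region. Hence:

> **(G)** The graph $G$ has no loops, and the three half-edges at any vertex lie in different faces.

The *name* of $h$ consists of the label of the box containing $v(h)$, together with the position of $h$ on that box. We fix a half-edge $r$, called the *root*.

**Definition 6.** A *splitting* declares each edge of $G$ to be either a *branch*, with halves called *down* and *up*, or a *chord*, with halves called *tail* and *head*. Its *tour* is the permutation
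$$\tau h=\begin{cases}\sigma\alpha h&\text{if $h$ belongs to a branch,}\\ \sigma h&\text{if $h$ belongs to a chord.}\end{cases}$$
The splitting is *arboreal* if:

- **(T1)** $\tau$ is a single cycle;
- **(T2)** $v(r)$ has no up half-edge, and every other vertex has exactly one.

In an arboreal splitting the branches connect all vertices by (T1), so they form a spanning tree by (T2). Working outwards from $v(r)$, we see that the up half-edge at each vertex leads to its parent. The tour is the usual walk around this tree.

Order the half-edges by $r<\tau r<\tau^2r<\cdots$, and let $\operatorname{first}(v)$ be the least half-edge at $v$. It is $r$ if $v=v(r)$, and otherwise it is $\sigma b$, where $b$ is the up half-edge at $v$. The walk enters and leaves each subtree once, so:

> **(I)** The half-edges at $v$ and at its descendants form an interval beginning with $\operatorname{first}(v)$.

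We call a head $k$ *good* if $\operatorname{first}(v(k))<\alpha k<k$.

**Lemma 3.** *There is exactly one arboreal splitting in which every head is good.*

*Proof.* Run depth-first search, starting with $r$. On reaching a new vertex, examine its half-edges anticlockwise, finishing with the one by which we arrived. An edge is a branch if, when first examined, it leads to an unvisited vertex. Call the half of each edge which is examined first down or tail, as appropriate.

The half-edges are examined in the order $\tau$, so this splitting is arboreal. When a tail is examined, the vertex of its head has been visited and is not the current vertex. Thus every head is good.

Conversely, in any such splitting the earlier half $h$ of an edge is either down or a tail. In the first case no half-edge at $v(\alpha h)$ precedes $h$, and in the second case one does. So the tour up to $h$ determines the status of this edge, and hence determines $\tau h$. Uniqueness follows by induction. ∎

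**Definition 7.** The splitting of Lemma 3 is the *depth-first splitting*. In any splitting, the *letter* $\lambda(h)$ records the name of $h$ and whether it belongs to a branch. List the half-edges of the depth-first splitting as $h_1<\dots<h_L$. The *code* of $(C,r)$ is the sequence whose $i$th entry is $(\lambda(h_i),i')$, where $h_{i'}=\alpha h_i$.

**Lemma 4.** *The code determines $(C,r)$ up to isomorphism.*

*Proof.* The code gives $r$, $\tau$, $\alpha$ and the set of branches, and these give $\sigma$. The names then identify the polygons, their labels and ports, and the bands joining them. ∎

### 4.2 Certificates

**Definition 8.** A *marking* is a splitting in which each chord is classified as *plain*, *chief* or *spare*. Chief and spare chords are called *audited*. We use the same words for their heads and tails. A *certificate* is an arboreal marking such that:

- **(C1)** no half-edge $\operatorname{first}(v)$ is a head;
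- **(C2)** every face contains $r$ or a head which is not spare;
- **(C3)** a face containing a plain head contains neither $r$ nor an audited head;
- **(C4)** exactly $2g$ chords are spare, and at most $4g$ are audited;
- **(C5)** every audited head is good.

**Proposition 2.** *Certificates exist, and the splitting underlying any certificate is the depth-first splitting.*

*Proof.* Let $F$ be the number of faces of $G$. By Euler's formula, an arboreal splitting has $F-1+2g$ chords.

*Existence.* Take the depth-first splitting. We claim that every face $\Phi$ not containing $r$ contains a head. Let $h$ be the least element of $\Phi$, and put $j=\tau^{-1}h$. Then $j<h$, so $j\notin\Phi$ and $h\neq\sigma\alpha j$. Thus $j$ belongs to a chord, and $h=\sigma j=\sigma\alpha(\alpha j)$. It follows that $\alpha j\in\Phi$ and $\alpha j>j$, so $\alpha j$ is a head.

Choose one head in each of these $F-1$ faces. Make it plain if it is the only head in its face, and chief otherwise. Make the remaining $2g$ chords spare. Every chief head shares its face with a spare head, so there are at most $2g$ chiefs. This gives (C2)–(C4). Conditions (C1) and (C5) hold because all heads are good.

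*Uniqueness of the splitting.* Consider any certificate. It has $F-1$ heads which are not spare. By (C2), exactly one of these lies in each face not containing $r$. With (C3), this shows that a plain head is the only head in its face.

Suppose that some head is not good, and let $k$ be the least such head. It is plain by (C5). Let $\Phi$ be its face, and put $j=\operatorname{first}(v(k))$. Then $j<k$ by (C1), and $j\notin\Phi$ by (G). We show that
$$j<q\leq k\quad\text{for all }q\in\Phi,\tag{2}$$
by moving backwards around $\Phi$ from $k$.

Suppose that $q$ satisfies (2), and that $q=\sigma\alpha p$ with $p\neq k$. Put $q^-=\tau^{-1}q$, so that $j\leq q^-<k$. As $p$ is not a head, there are two cases.

- If $p$ belongs to a branch, then $p=q^-$. Since $j\notin\Phi$, we get $j<p<k$.
- If $p$ is a tail, then $q^-=\alpha p$ is a head. It is good, by the minimality of $k$. By (I), its vertex is $v(k)$ or a descendant of $v(k)$. Therefore
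$$j\leq\operatorname{first}(v(q^-))<p<q^-<k.$$

This proves (2). Apply it to $q=\sigma\alpha k=\tau(\alpha k)$, to obtain $j\leq\alpha k<k$. Since $G$ has no loops, $j\neq\alpha k$. So $k$ is good, a contradiction. Every head is therefore good, and Lemma 3 applies. ∎

### 4.3 The state sum

We now express certificates by local rules, and add a device for reading the code along at most $m$ edges, where $m\geq1$. Square brackets around a statement denote 1 if it is true and 0 otherwise.

**Definition 9.** A *state* consists of a marking, a set of *probed* edges, and the following data for each half-edge $h$:
$$\beta_h,\gamma_h,\delta_h\in\{0,1\},\qquad c_h\in\{0,\dots,4g\},\qquad u_h\in\{0,\dots,2m\}.$$
These must obey five rules.

- **(S1)** Condition (T2) holds. The root is not a head, and neither is $\sigma b$ for any up half-edge $b$.
- **(S2)** The bit $\delta$ is constant on cycles of $\tau$, and $\delta_r=0$.
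- **(S3)** The bits $\beta$ and $\gamma$ are constant on faces. We have $\beta=0$ at $r$ and at heads which are not spare. We have $\gamma=0$ at plain heads, and $\gamma=1$ at $r$ and at audited heads.
- **(S4)** For every $h$, with the first summand omitted when $h=r$,
$$c_h=c_{\tau^{-1}h}+[h\text{ is an audited tail}],\qquad u_h=u_{\tau^{-1}h}+[h\text{ is probed}].$$
- **(S5)** For every audited head $k$, some half-edge $j$ at $v(k)$ satisfies $c_j<c_{\alpha k}\leq c_k$.

Let $\mu_h$ be the status of $h$ in the marking. There are eight possibilities: down, up, or a tail or head of one of three kinds. The *weight* of a state is the monomial $YX$ in independent variables $y$, $s$, $x$ given by
$$Y=\prod_h y_{c_h,\mu_h},\qquad X=\prod_h s_{u_h}\prod_{h\text{ probed}}x_{\lambda(h),u_h,u_{\alpha h}}.$$

Let $W(C,r)$ be the sum of the weights of all states. Let $Z(C,r)$ be the sum over states with exactly $2g$ spare chords. Thus $Z$ is the part of $W$ of degree $2g$ in the variables $y$ belonging to spare tails. Put
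$$D(g,m)=\big(32(4g+1)(2m+1)\big)^4.$$

**Lemma 5.** *Fix $g$ and $m$. There are tensors $T_f$ and $T_{f,\nu}$ of dimension $D(g,m)$ over $\mathbb Z[y,s,x]$, for each generator $f$ with at least one port and each name $\nu$ on $f$, with the following property. For every $(C,r)$ of genus $g$, where $r$ has name $\nu$, contracting the tensor $T_{f,\nu}$ at the box containing $r$ with the tensors $T_f$ at all other boxes gives $W(C,r)$.*

*Proof.* Store on each edge its status, whether it is probed, and the bits and counters of both its halves. The number of possibilities is
$$8\cdot2\cdot\big(8(4g+1)(2m+1)\big)^2=D(g,m)^{1/2}.$$

The predecessor of $h$ in its face is $\alpha\sigma^{-1}h$. Its predecessor in the tour is $\alpha\sigma^{-1}h$ or $\sigma^{-1}h$, according as $\sigma^{-1}h$ belongs to a branch or a chord. Thus every rule and every weight factor at $h$ involves only the name of $h$, whether $h=r$, and the data on the edges at $v(h)$. So $W$ is a sum, over all choices of edge data, of a product of vertex weights.

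Take the index on a wire to be the data on the two long sides of its band. The direction of the wire distinguishes left from right and source from target, so both end boxes read this index in the same way. Define the tensor of a box by multiplying the weights of its vertices and summing over the data on the sides of its polygon. The result depends only on the label of the box, and on the name of the root if the box contains it. ∎

**Lemma 6.** *Take a nonempty family of at most $2^m$ pairwise non-isomorphic rooted diagrams $(C_i,r_i)$, each connected and closed, of genus $g$, and with the same number of wires. Then $\sum_iZ(C_i,r_i)$ is nonzero modulo 2.*

*Proof.* We first compute a single $Z(C,r)$. Fix a marking. The bits are chosen independently of the counters and do not affect the weight.

- If (T1) fails, then $\delta$ is free on some cycle.
- If (C2) fails, then $\beta$ is free on some face.
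- If (C3) fails, then there is no choice of $\gamma$.

In each of these cases the marking contributes zero modulo 2. Otherwise all the bits are uniquely determined.

The remaining markings are arboreal, and (S1) gives (C1). By (S4), $c_h$ counts the audited tails up to and including $h$, and $u_h$ likewise counts probed half-edges. The counters therefore exist, uniquely, exactly when at most $4g$ chords are audited and at most $m$ edges are probed. For an audited head $k$ we have $c_h<c_{\alpha k}$ if and only if $h<\alpha k$, so (S5) is equivalent to (C5).

Hence only certificates contribute. They all have the same splitting by Proposition 2, and so
$$Z(C,r)\equiv\Big(\sum_{\text{certificates }\kappa}Y_\kappa\Big)\Big(\sum_{|S|\leq m}X_S\Big)\pmod2,\tag{3}$$
where $S$ is the set of probed edges.

The monomial $Y_\kappa$ records how often the non-decreasing counter $c$ takes each value. This locates the audited tails, and the subscripts $\mu$ give their kinds. Distinct certificates thus have distinct monomials. Since a certificate exists, the first factor in (3) is nonzero modulo 2.

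In the same way, the variables $s$ in $X_S$ locate the probed half-edges. The variables $x$ give their letters and say how they are paired. So $X_S$ determines both the probed positions and the entries of the code at those positions.

Now consider the family. Its codes have equal length, and they are distinct by Lemma 4. While at least two remain, choose a position where they do not all agree, and keep only those having a least frequent entry among the entries occurring there. Each step at least halves the family, so after at most $m$ steps exactly one member remains.

Let $S$ consist of that member's edges at the chosen positions. Then $X_S$ occurs in (3) for no other member. Its coefficient in the sum is the first factor of (3) for that member, which is nonzero. ∎

### 4.4 Completeness

**Proposition 3.** *Let $C$ and $C'$ be connected closed diagrams, with $C$ of genus $g$. Suppose that some generator occurs exactly $k\geq1$ times in $C$, and that $2k\leq2^m$. If $C\equiv_dC'$ for some $d\geq D(g,m)$, then $C\cong C'$.*

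*Proof.* By Lemma 2, the two diagrams have the same genus and the same number of boxes with each label. The case without wires is then trivial.

Otherwise let $f$ be the given generator, and fix a name $\nu$ on $f$. Each diagram has $k$ half-edges with this name. Interpret $f$ by $T_f+zT_{f,\nu}$, and every other generator $f'$ by $T_{f'}$. Taking the coefficient of $z$ and applying Lemma 5 gives
$$\sum_rZ(C,r)=\sum_{r'}Z(C',r'),$$
where $r$ and $r'$ range over the half-edges named $\nu$.

The automorphism groups act freely on these half-edges. Writing $U$ and $U'$ for the corresponding sums over orbit representatives, we have
$$|\operatorname{Aut}C|\,U=|\operatorname{Aut}C'|\,U'.$$
By Lemma 6, neither $U$ nor $U'$ vanishes modulo 2. So the same power of 2 exactly divides the two group orders. Cancelling it gives $U+U'\equiv0\pmod2$.

If $C\not\cong C'$, then $U+U'$ is a sum over at most $2k$ pairwise non-isomorphic rooted diagrams. This contradicts Lemma 6. ∎

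**Theorem 3.** *Let $M\equiv_dN$, and suppose that every component of $\overline M$ has genus at most $g$. Then $M\cong N$ in each of the following cases:*

1. *$M$ is boundary-connected and $d\geq(96(4g+1))^4$;*
2. *every component of $\overline M$ has at most $n$ boxes, and $d>D(g,\lceil\log_2 2n\rceil)$.*

*Proof.* In the first case $\overline N$ is connected, by Lemma 1. The generator $\infty$ occurs once in $\overline M$, so Proposition 3 applies with $k=m=1$.

In the second case, Lemma 1 matches the free loops and the components of $\overline M$ and $\overline N$. Proposition 3 applies to each matched pair. ∎

No assumption is made on $N$. In genus zero, the theorem gives a single model which separates the boundary-connected diagrams of the right traced, planar traced and pivotal calculi [14].

**Corollary 1.** *Fix one generic interpretation of dimension $96^4$. Two boundary-connected diagrams of the same type, drawn without crossings, have the same value if and only if they are related by a planar isotopy which fixes the boundary and may rotate boxes.*

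*Proof.* Isotopic diagrams are isomorphic, so they have the same value. Conversely, diagrams with the same value are isomorphic by Theorem 3. The cyclic orders at the vertices of a connected graph determine its embedding in the sphere up to an orientation-preserving homeomorphism [13]. We may take this homeomorphism to be the identity on the box $\infty$. On the complementary disc it is then isotopic to the identity, relative to the boundary. ∎

*Remark 2.* We do not know whether the dependence on $g$ in Theorem 3 is necessary, nor the dependence on $n$ in its second case. The diagrams of Theorem 2 are boundary-connected, so even for that class a uniform dimension would have to be at least 4.

## 5 On completeness in Prof

Since **Prof** is compact closed (see [7, §2]), we may also interpret $A$ as a small category and each generator as a profunctor. A diagram then determines a profunctor up to isomorphism, by taking the product over its boxes and a coend along each internal wire. For a closed diagram this is a set. In this setting one small object suffices, with no restriction on genus.

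**Definition 10.** Let $\mathcal K$ be the category with two objects and two parallel non-identity arrows $a,b$ between them. For $i\geq1$, define $F_i\colon\mathcal K\to\mathbf{Set}$ by sending both objects to $\mathbb Z/i$, the arrow $a$ to the identity, and the arrow $b$ to addition of 1. Define $H_i\colon\mathcal K^{\mathrm{op}}\to\mathbf{Set}$ by the same formulas.

**Lemma 7.** *For every $d$, the $d\times d$ matrix with entries $\Gamma_{ji}=\big|\int^{x}H_j(x)\times F_i(x)\big|$ is invertible.*

*Proof.* The coend is the quotient of $\mathbb Z/j\times\mathbb Z/i$ by the subgroup generated by $(1,-1)$. Hence
$$\Gamma_{ji}=\gcd(i,j)=\sum_{k}[k\mid j]\,\varphi(k)\,[k\mid i],$$
where $\varphi$ is Euler's function. The divisibility matrix is unitriangular, so $\det\Gamma=\prod_{k\leq d}\varphi(k)$, as observed by Smith [16]. ∎

**Theorem 4.** *Let $M$ and $N$ be diagrams of the same type. Suppose that they determine isomorphic profunctors whenever $A$ is interpreted as $\mathcal K$ and the generators as profunctors with finite values. Then $M\cong N$.*

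*Proof.* The hypothesis passes to closures, so assume that $M$ and $N$ are closed. Let them have $\ell$ and $\ell'$ free loops, and let $M_0$ and $N_0$ be obtained by deleting these loops. A free loop is interpreted as $\int^x\mathcal K(x,x)$, which has two elements.

Fix $d$. For each generator $f\colon A^{\otimes p}\to A^{\otimes q}$, choose a $d^q\times d^p$ matrix $B_f$ of natural numbers. Interpret $f$ as the coproduct of the external products
$$F_{i_1}\times\dots\times F_{i_q}\times H_{j_1}\times\dots\times H_{j_p},$$
with multiplicities given by $B_f$.

Coends preserve coproducts and products with fixed sets. So the set assigned to $M$ has cardinality $2^\ell$ times the value of $M_0$ in the linear interpretation $f\mapsto B_f\Gamma^{\otimes p}$. The same holds for $N$.

Taking $d=1$ and every $B_f=1$ gives $\ell=\ell'$. For general $d$, Lemma 7 shows that the interpretations $f\mapsto B_f\Gamma^{\otimes p}$ are Zariski dense. Therefore $M_0\equiv_dN_0$ for every $d$, and Theorem 1 gives $M_0\cong N_0$. ∎

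## References

[1] V. Arvind, P. S. Joglekar, P. Mukhopadhyay and S. Raja. Randomized polynomial time identity testing for noncommutative circuits. *STOC*, 2017.

[2] O. Bernardi. Bijective counting of tree-rooted maps and shuffles of parenthesis systems. *Electronic Journal of Combinatorics* 14 (2007), R9.

[3] M. Cygan, J. Nederlof, M. Pilipczuk, M. Pilipczuk, J. M. M. van Rooij and J. O. Wojtaszczyk. Solving connectivity problems parameterized by treewidth in single exponential time. *FOCS*, 2011.

[4] R. Tarjan. Depth-first search and linear graph algorithms. *SIAM Journal on Computing* 1 (1972), 146–160.

[5] L. Esperet and B. Lévêque. Local certification of graphs on surfaces. *Theoretical Computer Science* 909 (2022).

[6] M. Hasegawa, M. Hofmann and G. Plotkin. Finite dimensional vector spaces are complete for traced symmetric monoidal categories. *Pillars of Computer Science*, LNCS 4800 (2008), 367–385.

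[7] N. Hu and J. Vicary. Traced monoidal categories as algebraic structures in Prof. arXiv:2109.00589, 2021.

[8] A. Joyal, R. Street and D. Verity. Traced monoidal categories. *Mathematical Proceedings of the Cambridge Philosophical Society* 119 (1996), 447–468.

[9] L. H. Kauffman. *Formal Knot Theory*. Princeton University Press, 1983.

[10] A. Kissinger. Finite matrices are complete for (dagger-)hypergraph categories. arXiv:1406.5942, 2014.

[11] S. Lawton, L. Louder and D. B. McReynolds. Decision problems, complexity, traces, and representations. arXiv:1312.1261, 2013.

[12] S. Lins. Graph-encoded maps. *Journal of Combinatorial Theory, Series B* 32 (1982), 171–181.

[13] B. Mohar and C. Thomassen. *Graphs on Surfaces*. Johns Hopkins University Press, 2001.

[14] P. Selinger. A survey of graphical languages for monoidal categories. arXiv:0908.3347, 2009.

[15] P. Selinger. Finite dimensional Hilbert spaces are complete for dagger compact closed categories. *Logical Methods in Computer Science* 8(3:06) (2012), 1–12.

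[16] H. J. S. Smith. On the value of a certain arithmetical determinant. *Proceedings of the London Mathematical Society* 7 (1876), 208–212.

[17] T. R. S. Walsh and A. B. Lehman. Counting rooted maps by genus II. *Journal of Combinatorial Theory, Series B* 13 (1972), 122–141.
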